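\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\opdist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm i}
\newcommand{\bv}[1]{\bm{#1}}
\newcommand{\er}{\bm{e}_r}
\newcommand{\ephi}{\bm{e}_\phi}

\begin{document}

\title{A Short Proof of the Stability Threshold\\ for Circular Vortex Filaments}
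\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aiki and Higaki that, under the Localized Induction Equation (LIE), closed circles and circular arcs of angle $\theta\le\pi$ are orbitally stable in $H^2$ for perturbations of any size, while arcs of angle $\theta>\pi$ are unstable. One Fourier identity diagonalizes their conserved functional and settles all the stable cases together. The instability follows from an elementary formula for a moving curve, which we check by differentiation. Neither the Hasimoto transformation nor the nonlinear Schr\"odinger equation is used.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

This paper concerns the circular solutions of the Localized Induction Equation
\begin{equation}
\label{eq.LIE}
\tag{LIE}
    \bv{x}_t=\bv{x}_s\times\bv{x}_{ss},
\end{equation}
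which models a thin vortex filament $\bv{x}(s,t)\in\R^3$ parametrized by arclength $s$; see \cite{ArmsHama1965}. A circle of radius $R$, or any arc of it, travels along its axis at constant speed:
\[
    \bv{x}^R(s,t):=\bv{x}^R_0(s)+\frac tR\bv{e}_3,
    \qquad
    \bv{x}^R_0(s):=R\Big(\cos\frac sR,\ \sin\frac sR,\ 0\Big).
\]

Aiki and Higaki \cite{AH} determined when this motion is orbitally stable. Their stability proof uses the conserved functional
\begin{equation}
\label{def.L}
    \mcL[\bv{x}]
    :=
    \frac12\int|\bv{x}_{ss}|^2\dd s
    -\frac1{2R^3}\int\bv{e}_3\cdot(\bv{x}\times\bv{x}_s)\dd s,
\end{equation}
a combination of the bending energy and the axial impulse, and compares it with the squared $H^2$-distance to the orbit of $\bv{x}^R_0$. Their instability proof reconstructs a filament from a breather of the nonlinear Schr\"odinger (NLS) equation. We simplify both parts.

For stability, take $R=1$. The endpoint conditions for an arc of angle $\theta$ allow us to expand $x_1+\ii x_2$ in the exponentials $e^{\ii\xi s}$ with $\xi\in1+(\pi/\theta)\Z$. For a closed curve the frequencies are $\xi\in\Z$. In both cases $\mcL$ is diagonal, with symbol
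\[
    \xi^4-\xi.
\]
The symbol is negative only on $(0,1)$. This interval contains no frequency of a closed curve, and it contains no frequency of an arc exactly when $\theta\le\pi$. The zero $\xi=0$ corresponds to translations. The zero $\xi=1$ corresponds to rotations and dilations, and the dilation is controlled by the tangent vector at a single point.

For instability, we write down a solution of the form $-\bv{x}^R_0+t\bv{e}_3+(2/\beta)\bv{n}$, where $\beta$ is a constant and $\bv{n}(s,t)$ is an explicit unit vector. Its tangent is the mirror image of the tangent of the circle in the plane $\bv{n}^\perp$. This makes both the equation and the endpoint conditions easy to verify.

\subsection{Overview of Our Results}

We prove the two main theorems of \cite{AH}, stated below. The only result on the LIE that we quote is the well-posedness theorem which these statements presuppose (Theorem \ref{thm:wp}).

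\paragraph{Circular arcs.}

Fix $0<\theta<2\pi$ and put $L=\theta R$, $I=(0,L)$, and $\bv{b}_\theta=(-\sin\theta,\cos\theta,0)$. The arc problem is
\begin{equation}
\label{eq.arc}
\tag{Arc}
    \left\{
    \begin{array}{ll}
    \bv{x}_t=\bv{x}_s\times\bv{x}_{ss},\quad \bv{x}(s,0)=\bv{x}_0(s),
    &s\in I,\ t>0,\\[2mm]
    \bv{x}_s(0,t)=\bv{e}_2,\quad \bv{x}_s(L,t)=\bv{b}_\theta,
    &t>0.
    \end{array}\right.
\end{equation}
We call $\bv{x}_0\in H^4(I)^3$ \emph{admissible} if $|\bv{x}_{0,s}|=1$ on $I$ and
\begin{equation}
\label{cond.adm}
    \bv{x}_{0,s}=\bv{x}^R_{0,s},
    \qquad
    \bv{x}_0\cdot\bv{x}^R_{0,s}=0,
    \qquad
    \bv{x}_{0,s}\times\bv{x}_{0,sss}=\bv{0}
    \qquad\text{at }s=0,L.
\end{equation}
Since $\bv{x}^R_{0,s}(0)=\bv{e}_2$ and $\bv{x}^R_{0,s}(L)=\bv{b}_\theta$, the middle condition puts the endpoints on the planes $\bv{e}_2^\perp$ and $\bv{b}_\theta^\perp$. The other two are the compatibility conditions. The orbit is
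\[
    \mathsf{A}_\theta:=\bv{x}^R_0+\R\bv{e}_3\quad(\theta\ne\pi),
    \qquad
    \mathsf{A}_\pi:=\bv{x}^R_0+\R\bv{e}_1+\R\bv{e}_3.
\]
Throughout, $\opdist$ is the distance in $H^2$.

\begin{theorema}[Aiki--Higaki \cite{AH}]
\label{thm:intro.arc}
In the following statements, all constants are positive and depend only on $R$ and $\theta$.
\begin{enumerate}
\item
If $0<\theta\le\pi$, then for every admissible $\bv{x}_0$ the solution of \eqref{eq.arc} obeys
\[
    c\opdist(\bv{x}_0,\mathsf{A}_\theta)
    \le\opdist(\bv{x}(t),\mathsf{A}_\theta)
    \le C\opdist(\bv{x}_0,\mathsf{A}_\theta),
    \quad t\ge0.
\]
\item
If $\pi<\theta<2\pi$, then for each $0<\eps<1/2$ there is a solution $\bv{x}^{(\eps)}$ of \eqref{eq.arc}, with a smooth admissible initial datum $\bv{x}^{(\eps)}_0$, such that
\[
    \|\bv{x}^{(\eps)}_0-\bv{x}^R_0\|_{H^4(I)}\le C_0\eps,
    \qquad
    \opdist(\bv{x}^{(\eps)}(T^\eps),\mathsf{A}_\theta)\ge\eta,
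\]
where $T^\eps=\frac{LR}{\pi}\big(1-\frac{\pi^2}{\theta^2}\big)^{-1/2}\log\frac1\eps$.
\end{enumerate}
\end{theorema}

\paragraph{Closed circles.}

With $L=2\pi R$ and $\T=\R/L\Z$, the circle problem is
\begin{equation}
\label{eq.circ}
\tag{Circ}
    \bv{x}_t=\bv{x}_s\times\bv{x}_{ss},\quad \bv{x}(s,0)=\bv{x}_0(s),
    \qquad s\in\T,\ t>0.
\end{equation}
Here $\bv{x}_0\in H^4(\T)^3$ is \emph{admissible} if $|\bv{x}_{0,s}|=1$. The orbit $\mathsf{C}$ consists of the curves obtained from $\bv{x}^R_0$ by a rotation about the $\bv{e}_3$-axis followed by a translation in $\R^3$.

\begin{theorema}[Aiki--Higaki \cite{AH}]
\label{thm:intro.circ}
There are $c,C>0$, depending only on $R$, such that for every admissible $\bv{x}_0$ the solution of \eqref{eq.circ} obeys
\[
    c\opdist(\bv{x}_0,\mathsf{C})
    \le\opdist(\bv{x}(t),\mathsf{C})
    \le C\opdist(\bv{x}_0,\mathsf{C}),
    \quad t\ge0.
\]
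\end{theorema}

The stability assertions are proved together as Theorem \ref{thm:stab}, and the instability as Theorem \ref{thm:instab}. The global comparison between $\mcL$ and the orbital distance is Proposition \ref{prop:equiv}.

\subsection{Contribution and Related Results}

\paragraph{Stability of arcs and circles.}

Aiki \cite{Aiki2025} proved stability for $\theta<\pi$ from the conservation of $\|\bv{\varphi}_{ss}\|_{L^2}^2-R^{-2}\|\bv{\varphi}_s\|_{L^2}^2$, where $\bv{\varphi}=\bv{x}-\bv{x}^R$. That quadratic form degenerates for semicircles and closed circles. The impulse was used in \cite{AH0} to control the missing modes of a closed curve, and \cite{AH} then obtained the theorems above. The functional $\mcL$, the computation showing that it is conserved, and the plan of comparing it with the orbital distance are all taken from \cite{AH}.

Our contribution is the proof of the comparison. In \cite{AH} the cases $\theta<\pi$, $\theta=\pi$, and the closed circle each have their own coercivity lemma and projection lemma. The first rests on an inequality with a cotangent weight, the second on a chain of sharp Poincar\'e inequalities, and the third on separate high- and low-frequency estimates imported from \cite{AH0}. Here the three cases follow from the single identity \eqref{eq.diag}.

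\paragraph{Fourier series and reflection.}

Diagonalizing the area term by Fourier series is the idea of Hurwitz's proof of the isoperimetric inequality \cite{Hurwitz1902}; see \cite{Fuglede1986} for a quantitative version. Reflection of a filament in a boundary plane appears in \cite{AikiIguchi2012}, and an even extension on the NLS side is noted in \cite[Section 2.4]{AH}. We reflect in the frame that rotates with the arc. This produces a periodic function for every $\theta$, whether or not the reflected curve closes up.

\paragraph{Breathers and instability.}

The use of the Akhmediev breather \cite{AkhmedievKorneev1986} to destabilize long arcs is due to \cite{AH}. That proof quotes the breather and the inverse Hasimoto transformation of \cite{Aiki2023}. It then defines the tangent through a frame system, evaluates an integral to find the tangent at $s=L$, identifies the limit as $t\to-\infty$ by Gronwall's inequality, and integrates the tangent with a correction of the endpoints. None of these steps is needed once the curve itself is given in a suitable form.

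We do not claim that this curve is a new solution. Explicit breather filaments go back to Cie\'sli\'nski, Gragert, and Sym \cite{CGS1986}; see also \cite{Calini1995,Salman2013}. Ours is a B\"acklund transform of a circle, written as the bicycle transformation studied in \cite{Tabachnikov2017,BLPT2020}; see Remark \ref{rem:origin}. What we add is the observation that in this form the whole instability statement can be checked directly.

\bigskip

Section \ref{sec.stab} treats the stable cases and Section \ref{sec.instab} the unstable one.

\subsection*{Notation}

\begin{itemize}
\item
From now on $R=1$. This loses nothing: the map $\bv{x}\mapsto R^{-1}\bv{x}(Rs,R^2t)$ preserves the LIE, carries admissible data and orbits to those for radius $1$, and replaces each Sobolev norm by an equivalent one. Thus $L=\theta$ for arcs and $L=2\pi$ for circles.

\item
The pair $(D,\mathsf{S})$ is $(I,\mathsf{A}_\theta)$ or $(\T,\mathsf{C})$. We write $\|\cdot\|$ for the norm of $L^2(D)$ and $\|\bv{u}\|_m^2=\sum_{j=0}^m\|\partial_s^j\bv{u}\|^2$. All inner products are real, with $\C$ identified with $\R^2$. The relation $A\asymp B$ means $cB\le A\le CB$ with $c,C>0$ depending only on $D$.

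\item
We use the positively oriented orthonormal frame $(\er,\ephi,\bv{e}_3)$, where
\[
    \er:=(\cos s,\sin s,0)=\bv{x}^R_0,
    \qquad
    \ephi:=(-\sin s,\cos s,0).
\]
It satisfies $\partial_s\er=\ephi$ and $\partial_s\ephi=-\er$.
\end{itemize}

\section{Stable Arcs and Closed Circles}
\label{sec.stab}

We first record the well-posedness result. It comes from \cite{Aiki2017} and \cite[Theorem 3.1]{Aiki2023} for arcs and from \cite[Theorems 4.3--4.4]{TaniNishiyama1997} for closed curves; we use the formulation given in \cite{AH}.

\begin{theorem}
\label{thm:wp}
For admissible initial data, \eqref{eq.arc} with $0<\theta<2\pi$ and \eqref{eq.circ} each have exactly one solution in $\bigcap_{j=0}^2C^j([0,\infty);H^{4-2j}(D)^3)$.
\end{theorem}

\subsection{Variational Setting}

We consider the functional \eqref{def.L}, with integrals over $D$, on the set
\[
    Y:=
    \begin{cases}
    \{\bv{x}\in H^2(I)^3:\ \bv{x}_s=\ephi\text{ and }\bv{x}\cdot\ephi=0\text{ at }s=0,\theta\}
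    &\text{for arcs},\\[1mm]
    \{\bv{x}\in H^2(\T)^3:\ |\bv{x}_s(0)|=1\}
    &\text{for circles}.
    \end{cases}
\]

\begin{lemma}
\label{lem:cons}
The solutions in Theorem \ref{thm:wp} satisfy $\bv{x}(t)\in Y$ and $\mcL[\bv{x}(t)]=\mcL[\bv{x}_0]$ for $t\ge0$.
\end{lemma}

\begin{proof}
The vector $\bv{x}_{st}=\bv{x}_s\times\bv{x}_{sss}$ is orthogonal to $\bv{x}_s$ and to $\bv{x}_{sss}$. In particular $|\bv{x}_s|=1$ persists, and so $\bv{x}_t\times\bv{x}_s=\bv{x}_{ss}$. At an endpoint of an arc, $\bv{x}_t$ is orthogonal to $\bv{x}_s=\ephi$, so $\bv{x}\cdot\ephi=0$ persists too. Hence $\bv{x}(t)\in Y$. Integrating by parts,
\begin{align*}
    \frac{d}{dt}\mcL[\bv{x}]
    &=
    \Big[\bv{x}_{ss}\cdot\bv{x}_{st}-\tfrac12\bv{e}_3\cdot(\bv{x}\times\bv{x}_t)\Big]_0^L
    -\int_D\big(\bv{x}_{sss}\cdot\bv{x}_{st}+\bv{e}_3\cdot(\bv{x}_t\times\bv{x}_s)\big)\dd s\\
    &=
    \Big[\bv{x}_{ss}\cdot\bv{x}_{st}-\tfrac12\bv{e}_3\cdot(\bv{x}\times\bv{x}_t)-\bv{e}_3\cdot\bv{x}_s\Big]_0^L.
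\end{align*}
On $\T$ this vanishes by periodicity. At an endpoint of an arc, $\bv{x}_{st}=\bv{0}$ and $\bv{e}_3\cdot\bv{x}_s=0$, and the triple product is zero because $\bv{e}_3$, $\bv{x}$, and $\bv{x}_t$ all lie in the plane $\ephi^\perp$.
\end{proof}

\subsection{Stability: The Case \texorpdfstring{$\theta\le\pi$}{theta <= pi} and the Closed Circle}

In this subsection, arcs have angle $0<\theta\le\pi$. The next theorem contains Theorem \ref{thm:intro.circ} and the first part of Theorem \ref{thm:intro.arc}.

\begin{theorem}
\label{thm:stab}
The solutions in Theorem \ref{thm:wp} satisfy $\opdist(\bv{x}(t),\mathsf{S})\asymp\opdist(\bv{x}_0,\mathsf{S})$ for all $t\ge0$.
\end{theorem}

It will follow from a static estimate.

\begin{proposition}
\label{prop:equiv}
For all $\bv{x}\in Y$, we have $\mcL[\bv{x}]\asymp\opdist(\bv{x},\mathsf{S})^2$.
\end{proposition}

The proof requires one lemma. Write $\bv{x}=(z,h)\in\C\times\R$, with $z=x_1+\ii x_2$ and $h=x_3$, and set
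\[
    (\Lambda,\K):=
    \begin{cases}
    \big(1+\frac\pi\theta\Z,\ \R\big)&\text{for arcs},\\[1mm]
    (\Z,\ \C)&\text{for circles}.
    \end{cases}
\]

\begin{lemma}
\label{lem:diag}
The spaces $\K e^{\ii\xi s}$, $\xi\in\Lambda$, are mutually orthogonal in $L^2(D)$ and in $H^2(D)$. For $\bv{x}=(z,h)\in Y$ there are $a_\xi\in\K$ such that $z=\sum_{\xi\in\Lambda}a_\xi e^{\ii\xi s}$ in $H^2(D)$, and
\begin{equation}
\label{eq.diag}
    2\mcL[\bv{x}]=L\sum_{\xi\in\Lambda}(\xi^4-\xi)|a_\xi|^2+\|h_{ss}\|^2.
\end{equation}
\end{lemma}

\begin{proof}
On $\T$, the orthogonality and the expansion are those of ordinary Fourier series. For arcs, orthogonality in $L^2$ is the identity $\int_0^\theta\cos(k\pi s/\theta)\dd s=0$ for integers $k\ne0$. It carries over to $H^2$ because $-\ii\partial_s$ acts on $\K e^{\ii\xi s}$ as multiplication by the real number $\xi$.

To expand an arc, put $w:=e^{-\ii s}z$. At $s=0,\theta$, the condition $\bv{x}\cdot\ephi=0$ says that $w$ is real, and then $\bv{x}_s=\ephi$ shows that $w_s=\ii(1-w)$ is purely imaginary. Extend $w$ to $[-\theta,\theta]$ by
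\[
    w(-s):=\overline{w(s)}.
\]
The values of $w$ and $w_s$ then match at $s=0$ and at $s=\pm\theta$, so $w\in H^2(\R/2\theta\Z)$. Its Fourier series in $e^{\ii k\pi s/\theta}$ converges in $H^2$, and the symmetry makes the coefficients real. Multiplication by $e^{\ii s}$ gives the expansion of $z$.

Finally, $\bv{e}_3\cdot(\bv{x}\times\bv{x}_s)=\operatorname{Re}\big((-\ii z_s)\overline z\big)$. By orthogonality its integral is $L\sum\xi|a_\xi|^2$, while $\|z_{ss}\|^2=L\sum\xi^4|a_\xi|^2$. This proves \eqref{eq.diag}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
For circles, rotations about the $\bv{e}_3$-axis preserve $Y$, $\mcL$, and $\opdist(\cdot,\mathsf{C})$, so we may assume $a_1\ge0$. Let $p$ be the mean of $h$, and put $a_0:=0$ if $0\notin\Lambda$. Then
\begin{equation}
\label{eq.decomp}
    \bv{x}=a_1\er+(a_0,p)+\bv{u},
    \qquad
    \bv{u}:=\Big(\sum_{\xi\in\Lambda\setminus\{0,1\}}a_\xi e^{\ii\xi s},\ h-p\Big).
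\end{equation}
We show that both sides of the assertion are comparable to $\|\bv{u}\|_2^2$.

\emph{The functional.}
The set $\Lambda$ is an arithmetic progression through $1$ with step at least $1$, so it misses $(0,1)$. Hence $(\xi^4-\xi)/(1+\xi^2+\xi^4)$ is positive on $\Lambda\setminus\{0,1\}$. Since it tends to $1$ at infinity, it lies between two positive constants there. Moreover, each of $h-p$ and $h_s$ vanishes somewhere; for $h_s$, take $s=0$ on an arc and a maximum point of $h$ on $\T$. Thus $\|h-p\|\le L\|h_s\|\le L^2\|h_{ss}\|$, and \eqref{eq.diag} gives
\[
    \mcL[\bv{x}]\asymp\|\bv{u}\|_2^2.
\]

\emph{The distance.}
Every $\bv{y}\in\mathsf{S}$ has constant height and horizontal part in the sum of the spaces $\K e^{\ii\xi s}$ with $\xi\in\Lambda\cap\{0,1\}$. So does $\bv{x}-\bv{u}$. Hence $\bv{u}$ is orthogonal in $H^2$ to $\bv{x}-\bv{u}-\bv{y}$, which yields
\[
    \|\bv{u}\|_2\le\opdist(\bv{x},\mathsf{S}).
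\]
For the converse, differentiate \eqref{eq.decomp} at $s=0$ to get $\bv{u}_s(0)=\bv{x}_s(0)-a_1\bv{e}_2$. For arcs, $\bv{x}_s(0)=\bv{e}_2$. For circles, $|\bv{x}_s(0)|=1$ and $a_1\ge0$. In both cases, using $H^1\subset L^\infty$,
\[
    |a_1-1|\le|\bv{u}_s(0)|\le C\|\bv{u}\|_2.
\]
The curve $\er+(a_0,p)$ belongs to $\mathsf{S}$: indeed $a_0=0$ if $\theta<\pi$, $a_0$ is real if $\theta=\pi$, and $\mathsf{C}$ allows all translations. Therefore
\[
    \opdist(\bv{x},\mathsf{S})\le\|(a_1-1)\er+\bv{u}\|_2\le C\|\bv{u}\|_2.
    \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By Lemma \ref{lem:cons} and Proposition \ref{prop:equiv},
\[
    \opdist(\bv{x}(t),\mathsf{S})^2\asymp\mcL[\bv{x}(t)]=\mcL[\bv{x}_0]\asymp\opdist(\bv{x}_0,\mathsf{S})^2.
    \qedhere
\]
\end{proof}

\section{Unstable Arcs: The Case \texorpdfstring{$\theta>\pi$}{theta > pi}}
\label{sec.instab}

Now assume $\pi<\theta<2\pi$, and set
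\[
    \mu:=\frac\pi\theta\in(0,1),
    \qquad
    \beta:=\sqrt{1-\mu^2},
    \qquad
    \lambda:=\beta\mu.
\]
We prove the second part of Theorem \ref{thm:intro.arc} in the sharper form of \cite[Section 2.4]{AH}, which detects the instability in the curvature.

\begin{theorem}
\label{thm:instab}
There are $C_0,\eta>0$, depending only on $\theta$, with the following property. For $0<\eps<1/2$ and $T^\eps:=\lambda^{-1}\log(1/\eps)$, some smooth admissible datum $\bv{x}^{(\eps)}_0$ with $\|\bv{x}^{(\eps)}_0-\er\|_4\le C_0\eps$ generates a solution of \eqref{eq.arc} such that
\[
    \opdist(\bv{x}^{(\eps)}(T^\eps),\mathsf{A}_\theta)
    \ge\big\|\,|\bv{x}^{(\eps)}_{ss}(T^\eps)|-1\,\big\|
    =\eta.
\]
\end{theorem}

All these solutions will be translates, in time and height, of a single one. Define
\begin{equation}
\label{def.N}
    \bv{N}:=(\beta\cosh\lambda t-\cos\mu s)\,\er+(\mu\sin\mu s)\,\ephi-(\mu\sinh\lambda t)\,\bv{e}_3.
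\end{equation}
Since $\beta^2+\mu^2=1$,
\[
    |\bv{N}|^2
    =(\beta\cosh\lambda t-\cos\mu s)^2+\mu^2(\cosh^2\lambda t-\cos^2\mu s)
    =(\cosh\lambda t-\beta\cos\mu s)^2.
\]
Thus $|\bv{N}|=\cosh\lambda t-\beta\cos\mu s>0$, and the following are smooth on $\R^2$:
\begin{equation}
\label{def.X}
    \bv{n}:=\frac{\bv{N}}{|\bv{N}|},
    \qquad
    \bv{X}:=-\er+t\bv{e}_3+\frac2\beta\,\bv{n}.
\end{equation}

\begin{proposition}
\label{prop:X}
The moving curve $\bv{X}$ has the following properties.
\begin{enumerate}[(i)]
\item
$|\bv{X}_s|=1$ and $\bv{X}_t=\bv{X}_s\times\bv{X}_{ss}$ on $\R^2$.
\item
At $s=0,\theta$ and for all $t$, we have $\bv{X}_s=\ephi$, $\bv{X}\cdot\ephi=0$, and $\bv{X}_s\times\bv{X}_{sss}=\bv{0}$.
\item
$\|\bv{X}(t)-\er-(t+2\mu/\beta)\bv{e}_3\|_4\le C_0e^{\lambda t}$ for $t\le0$, with $C_0$ depending only on $\theta$.
\item
$|\bv{X}_{ss}(0,0)|=1+2\beta$.
\end{enumerate}
\end{proposition}

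We first compute the derivatives of $\bv{n}$. Let $\Pi\bv{v}:=\bv{v}-(\bv{v}\cdot\bv{n})\bv{n}$ be the projection onto $\bv{n}^\perp$.

\begin{lemma}
\label{lem:n}
We have $\bv{n}_s=\beta\,\Pi\ephi$ and $\bv{n}_t=\beta^2\,\bv{n}\times\ephi-\beta\,\Pi\bv{e}_3$.
\end{lemma}

\begin{proof}
From \eqref{def.N} we obtain
\begin{align*}
    \bv{N}_s&=(\beta\cosh\lambda t-\beta^2\cos\mu s)\,\ephi=\beta|\bv{N}|\,\ephi,\\
    \bv{N}\times\ephi&=(\mu\sinh\lambda t)\,\er+(\beta\cosh\lambda t-\cos\mu s)\,\bv{e}_3,\\
    \bv{N}_t&=(\beta^2\mu\sinh\lambda t)\,\er-(\beta\mu^2\cosh\lambda t)\,\bv{e}_3
    =\beta^2\,\bv{N}\times\ephi-\beta|\bv{N}|\,\bv{e}_3.
\end{align*}
The lemma follows because $\bv{n}_s=\Pi\bv{N}_s/|\bv{N}|$ and $\bv{n}_t=\Pi\bv{N}_t/|\bv{N}|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:X}]
(i) Let $M:=2\Pi-\mathrm{Id}$ be the reflection in the plane $\bv{n}^\perp$, and let $\gamma:=\bv{n}\cdot\ephi$. By Lemma \ref{lem:n},
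\begin{equation}
\label{eq.Xs}
    \bv{X}_s=M\ephi=\ephi-2\gamma\bv{n},
    \qquad
    \bv{X}_t=2\beta\,\bv{n}\times\ephi-M\bv{e}_3.
\end{equation}
In particular $|\bv{X}_s|=1$. Using $\bv{n}_s=\beta(\ephi-\gamma\bv{n})$ and $\gamma_s=\beta(1-\gamma^2)-\bv{n}\cdot\er$, we differentiate once more:
\begin{equation}
\label{eq.Xss}
\begin{split}
    \bv{X}_{ss}
    &=-\er+2(\bv{n}\cdot\er)\bv{n}-2\beta\bv{n}-2\beta\gamma(\ephi-2\gamma\bv{n})\\
    &=M(2\beta\bv{n}-\er)-2\beta\gamma\bv{X}_s.
\end{split}
\end{equation}
A reflection reverses orientation, so $M\bv{v}\times M\bv{w}=M(\bv{w}\times\bv{v})$. Since $M$ fixes $\bv{n}\times\ephi$,
\[
    \bv{X}_s\times\bv{X}_{ss}
    =M\big((2\beta\bv{n}-\er)\times\ephi\big)
    =2\beta\,\bv{n}\times\ephi-M\bv{e}_3
    =\bv{X}_t.
\]

(ii) At $s=0,\theta$ we have $\sin\mu s=0$, hence $\gamma=0$. So $\bv{X}_s=\ephi$ by \eqref{eq.Xs} and $\bv{X}\cdot\ephi=0$ by \eqref{def.X}. As this holds for all $t$, also $\bv{X}_s\times\bv{X}_{sss}=\bv{X}_{st}=\bv{0}$ there.

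(iii) In terms of $\delta:=e^{\lambda t}$,
\[
    \bv{n}
    =\frac{\big(\beta(1+\delta^2)-2\delta\cos\mu s\big)\er+(2\delta\mu\sin\mu s)\,\ephi+\mu(1-\delta^2)\,\bv{e}_3}
    {1+\delta^2-2\beta\delta\cos\mu s}.
\]
The denominator is at least $1-\beta^2$, so this is a smooth function of $(s,\delta)\in[0,\theta]\times[0,1]$. At $\delta=0$ it equals $\beta\er+\mu\bv{e}_3$. The mean value theorem in $\delta$, applied to $\partial_s^j\bv{n}$ for $0\le j\le4$, gives $\|\bv{n}-\beta\er-\mu\bv{e}_3\|_4\le C\delta$. Multiplying by $2/\beta$ proves (iii).

(iv) At $(0,0)$ we have $\bv{N}=(\beta-1)\er$, so $\bv{n}=-\er$ and $\gamma=0$. Then \eqref{eq.Xss} reads $\bv{X}_{ss}=-(1+2\beta)M\er$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:instab}]
Put
\[
    \bv{x}^{(\eps)}(s,t):=\bv{X}(s,t-T^\eps)+\Big(T^\eps-\frac{2\mu}\beta\Big)\bv{e}_3.
\]
By (i) and (ii) of Proposition \ref{prop:X}, this is a smooth solution of \eqref{eq.arc} with an admissible initial datum, so it is the solution in Theorem \ref{thm:wp}. Taking $t=-T^\eps$ in (iii) gives $\|\bv{x}^{(\eps)}_0-\er\|_4\le C_0\eps$. Every $\bv{y}\in\mathsf{A}_\theta$ has $|\bv{y}_{ss}|=1$, and hence
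\[
    \|\bv{x}^{(\eps)}(T^\eps)-\bv{y}\|_2
    \ge\big\|\,|\bv{x}^{(\eps)}_{ss}(T^\eps)|-1\,\big\|
    =\big\|\,|\bv{X}_{ss}(\cdot,0)|-1\,\big\|=:\eta.
\]
The number $\eta$ depends only on $\theta$, and it is positive by (iv) and continuity.
\end{proof}

\begin{remark}
\label{rem:origin}
The formula \eqref{def.X} has the following origin, which the proof does not use. The first equation in Lemma \ref{lem:n} is the equation of a bicycle of length $1/\beta$ whose front wheel follows the circle $-\er+t\bv{e}_3$, and $\bv{X}$ is the bicycle transform of that circle \cite{Tabachnikov2017,BLPT2020}. The bicycle equation becomes linear for the null vector $(\bv{N},|\bv{N}|)$ in Minkowski space \cite{LeviTabachnikov2009}. In the frame $(\er,\ephi,\bv{e}_3)$ the linear system has constant coefficients and frequency $\sqrt{1-\beta^2}$, and $\beta$ is chosen so that half a period equals $\theta$. By \eqref{eq.Xss},
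\[
    |\bv{X}_{ss}|
    =\left|1-\frac{2\mu^2\cosh\lambda t-2\ii\beta\mu\sinh\lambda t}{\cosh\lambda t-\beta\cos\mu s}\right|,
\]
which is the modulus of the Akhmediev breather used in \cite{AH}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aiki2017}
M. Aiki, Motion of a vortex filament on a slanted plane, \emph{J. Differential Equations} 263 (2017); arXiv:1704.04006.

\bibitem{Aiki2023}
M. Aiki, The Hasimoto transformation for a finite length vortex filament and its application, arXiv:2209.02224.

\bibitem{Aiki2025}
M. Aiki, Long-time behavior of an arc-shaped vortex filament and its application to the stability of a circular vortex filament, arXiv:2403.13546.

\bibitem{AH0}
M. Aiki and M. Higaki, Stability of the shape for circular vortex filaments under non-symmetric perturbations, arXiv:2602.18155.

\bibitem{AH}
M. Aiki and M. Higaki, An Arnold-type stability analysis of vortex filaments, arXiv:2610.29353.

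\bibitem{AikiIguchi2012}
M. Aiki and T. Iguchi, Motion of a vortex filament in the half-space, \emph{Nonlinear Anal.} 75 (2012), 5180--5185.

\bibitem{AkhmedievKorneev1986}
N. N. Akhmediev and V. I. Korneev, Modulation instability and periodic solutions of the nonlinear Schr\"odinger equation, \emph{Theoret. Math. Phys.} 69 (1986), 1089--1093.

\bibitem{ArmsHama1965}
R. J. Arms and F. R. Hama, Localized-induction concept on a curved vortex and motion of an elliptic vortex ring, \emph{Phys. Fluids} 8 (1965), 553--559.

\bibitem{BLPT2020}
G. Bor, M. Levi, R. Perline, and S. Tabachnikov, Tire tracks and integrable curve evolution, \emph{Int. Math. Res. Not.} (2020); arXiv:1705.06314.

\bibitem{Calini1995}
A. Calini, A note on a B\"acklund transformation for the continuous Heisenberg model, \emph{Phys. Lett. A} 203 (1995), 333--344.

\bibitem{CGS1986}
J. Cie\'sli\'nski, P. K. H. Gragert, and A. Sym, Exact solution to localized-induction-approximation equation modeling smoke ring motion, \emph{Phys. Rev. Lett.} 57 (1986), 1507--1510.

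\bibitem{Fuglede1986}
B. Fuglede, Stability in the isoperimetric problem, \emph{Bull. London Math. Soc.} 18 (1986), 599--605.

\bibitem{Hurwitz1902}
A. Hurwitz, Sur quelques applications g\'eom\'etriques des s\'eries de Fourier, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 19 (1902), 357--408.

\bibitem{LeviTabachnikov2009}
M. Levi and S. Tabachnikov, On bicycle tire tracks geometry, hatchet planimeter, Menzin's conjecture, and oscillation of unicycle tracks, \emph{Experiment. Math.} 18 (2009), 173--186.

\bibitem{Salman2013}
H. Salman, Breathers on quantized superfluid vortices, \emph{Phys. Rev. Lett.} 111 (2013), 165301; arXiv:1307.7531.

\bibitem{Tabachnikov2017}
S. Tabachnikov, On the bicycle transformation and the filament equation: results and conjectures, \emph{J. Geom. Phys.} 115 (2017); arXiv:1602.06455.

\bibitem{TaniNishiyama1997}
A. Tani and T. Nishiyama, Solvability of equations for motion of a vortex filament with or without axial flow, \emph{Publ. Res. Inst. Math. Sci.} 33 (1997), 509--526.

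\end{thebibliography}

\end{document}
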